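# Induced Turán numbers: every rational exponent occurs, but exponents need not transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{ex}^*(n,H,s)$ be the maximum number of edges in an $n$-vertex graph with no $K_{s,s}$ and no induced copy of $H$. We prove the induced rational exponents conjecture of Dong, Gao, Li and Liu: for every rational $r\in(1,2)$, some bipartite graph $H$ has $\mathrm{ex}^*(n,H,s)=\Theta_s(n^r)$ for all large $s$. We also disprove the conjecture of Hunter, Milojević, Sudakov and Tomon that $\mathrm{ex}^*(n,H,s)=O_{H,s}(\mathrm{ex}(n,H))$ for every connected bipartite $H$.

## 1. Introduction

If $H$ is bipartite and $s\ge |V(H)|$, then $H\subseteq K_{s,s}$, so $\mathrm{ex}^*(n,H,s)\ge \mathrm{ex}(n,H)$. We settle two conjectures about $\mathrm{ex}^*$.

**Conjecture A** (Dong, Gao, Li and Liu [6]). For every rational $r\in(1,2)$ there are a bipartite graph $H$ and an $s_0$ such that $\mathrm{ex}^*(n,H,s)=\Theta_s(n^r)$ for all $s\ge s_0$.

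**Conjecture B** (Hunter, Milojević, Sudakov and Tomon [7]). Every connected bipartite graph $H$ satisfies $\mathrm{ex}^*(n,H,s)=O_{H,s}(\mathrm{ex}(n,H))$.

### Previous results

Hunter, Milojević, Sudakov and Tomon [7] extended the known upper bounds on $\mathrm{ex}(n,H)$ to the induced setting for trees, even cycles, the cube, and graphs with bounded degree on one side. This gives the exponents $2-1/k$.

Dong, Gao, Li and Liu [6] did the same for long prisms and for theta graphs, which give the exponents $1+1/k$. They also proved Conjecture A with a finite family in place of $H$.

The strongest result on Conjecture A that I know of is due to Jiang and Longbrake [10]. They proved it for $r=2-a/b$ with $b\ge\max\{a,(a-1)^2\}$. Their theorems also give some further sequences converging to the points $2-1/k$. Together, all these exponents form a nowhere dense set.

The non-induced rational exponents conjecture was proved in 2026. The proof was found by GPT-6 Astra [1] and is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan [4]. Conjecture B would therefore imply Conjecture A.

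### New results

Conjecture A is true, and Conjecture B is false.

**Theorem 1.** For every rational $r\in(1,2)$ there is a connected bipartite graph $H$ such that $\mathrm{ex}^*(n,H,s)=\Theta_s(n^r)$ for all $s\ge |V(H)|$.

**Theorem 2.** There is a connected bipartite graph $H$ of maximum degree $4$ such that
$$\mathrm{ex}(n,H)=O(n^{1.48}),\qquad\text{but}\qquad \mathrm{ex}^*(n,H,s)=\Omega(n^{3/2})\ \text{ for every } s\ge2 .$$

### Methods and credit

Theorem 1 follows the scheme of Kang, Kim and Liu [11]. One finds operations on balanced rooted graphs that preserve tightness of the Bukh–Conlon lower bound, and then reaches every rational by a Euclidean algorithm.

We use the operation from [1, 4]. The division into light and heavy paths comes from Conlon, Janzer and Lee [5], and the layout of the embedding in the heavy case is adapted from [4]. There are two new ingredients:

- a strengthening of "induced" that is preserved by the operation;
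- a random embedding in which unwanted adjacencies are excluded by conditional independence.

The graph in Theorem 2 comes from the rooted powers of combs, such as $T_{4,7}^\ell$ in [11]. We close a long one into a ring and delete one edge. In a projective plane, the cross-ratio forces the deleted edge to be present. The upper bound combines a density increment with Janzer's method of finding conflict-free cycles in an auxiliary graph [8, 9].

### Quoted results

A *rooted graph* $F$ has a specified proper subset of its vertices, called roots. For a set $U$ of non-roots, let $e(U)$ be the number of edges meeting $U$. Let $\rho(F)$ be the value of $e(U)/|U|$ when $U$ is the set of all non-roots. Call $F$ *balanced* if $e(U)\ge\rho(F)|U|$ for every set $U$ of non-roots. The power $F^\ell$ consists of $\ell$ copies of $F$ glued along the roots.

**Lemma 3** (Bukh and Conlon [2], in the form of [11, Lemma 2.3]). If $F$ is a balanced rooted bipartite graph with $\rho(F)\ge1$, then $\mathrm{ex}(n,F^\ell)=\Omega(n^{2-1/\rho(F)})$ for all sufficiently large $\ell$.

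**Lemma 4** (Chakraborti, Janzer, Methuku and Montgomery [3], as stated in [4]). For $0<c<1$ there is $\eta>0$ with the following property. If $C>0$ and $n$ is large in terms of $c$ and $C$, then every $n$-vertex graph with at least $Cn^{1+c}$ edges has a regular subgraph with $n'\ge n^\eta$ vertices and at least $\eta C (n')^{1+c}$ edges.

## 2. Clean copies and the deduction of Theorem 1

The *elements* of a graph are its vertices and its edges. Two distinct elements are *separated* unless both belong to $\{u,v,uv\}$ for some edge $uv$. The *inner elements* of a path are its edges and its internal vertices.

A *conflict graph* for $G$ is a simple graph $\Gamma$ whose vertices are the elements of $G$. Two elements of $G$ *clash* if they are equal or adjacent in $\Gamma$.

A homomorphism $H\to G$ is *clean* if the images of separated elements never clash. Such a homomorphism is injective, and we call it a *clean copy* of $H$. Its restriction to an induced subgraph of $H$ is again clean.

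**Definition.** A graph $H$ is *$c$-robust* if for every $s$ there is $C$ such that the following holds. Whenever $G$ has $n$ vertices and at least $Cn^{1+c}$ edges, and $\Gamma$ is a $K_{s,s}$-free conflict graph for $G$, there is a clean copy of $H$ in $G$.

If $G$ is itself $K_{s,s}$-free, we may let $\Gamma$ join exactly the pairs of vertices that are adjacent in $G$. A clean copy is then induced. Hence
$$H\text{ is $c$-robust}\ \Longrightarrow\ \mathrm{ex}^*(n,H,s)=O_s(n^{1+c}).\tag{1}$$

**Lemma 5.** For all $s,b$ there is $s'$ with the following property. Let $\Gamma$ be $K_{s,s}$-free, and take pairwise disjoint sets, each of at most $b$ vertices of $\Gamma$. Join two sets if $\Gamma$ has an edge between them. Then the resulting graph is $K_{s',s'}$-free.

*Proof.* Number the members of each set. Colour each edge of a supposed $K_{s',s'}$ by the ordered pair of numbers of an edge of $\Gamma$ that witnesses it. For large $s'$, the bipartite Ramsey theorem gives a monochromatic $K_{s,s}$. This yields a $K_{s,s}$ in $\Gamma$. ∎

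It follows that **every star $K_{1,\ell}$ is $0$-robust.** Indeed, take a vertex $v$ of large degree and apply Lemma 5 to the sets $\{u,uv\}$ for $u\in N(v)$. The resulting graph has no $K_{2s'}$, so by Ramsey's theorem it has an independent set of size $\ell$. This set gives a clean star.

Let $H$ be a connected bipartite graph with at least one edge, with parts $A$ and $B$. As in [4], form $H_m$ by replacing every edge with a path of length $m$ and adding two *hubs*: a vertex $x$ joined to all of $A$, and a vertex $y$ joined to all of $B$. The graph $H_m$ is connected and bipartite.

**Theorem 6.** Let $0\le c<1$ and $m\ge1$. If $H$ is $c$-robust, then $H_m$ is $\frac1{m+1-c}$-robust.

*Proof of Theorem 1 from Theorem 6.* The bookkeeping is that of [4, Section 2], and we include it for completeness.

Let $F$ be a balanced connected rooted bipartite graph with $\rho=\rho(F)\ge1$, and put $c(F)=1-1/\rho$. Root $F_m$ at the old roots, the two hubs, and the vertices subdividing edges between old roots. Then $(F_m)^\ell=(F^\ell)_m$.

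Let $U$ be a set of non-roots of $F_m$, and let $U_0=U\cap V(F)$. Let $N$ be the number of edges of $F$ whose replacement paths meet $U$. Since $N\ge\rho|U_0|$,
$$|U|\le |U_0|+(m-1)N\le (m-1+1/\rho)N .$$
On each of these $N$ paths, the number of edges meeting $U$ exceeds the number of internal vertices in $U$. There are also $|U_0|$ edges from $U$ to the hubs. Thus $e(U)\ge |U|+N$.

All these inequalities are equalities when $U$ consists of all non-roots. So $F_m$ is balanced, and
$$\rho(F_m)=1+\frac1{m-c(F)},\qquad c(F_m)=\frac1{m+1-c(F)} .$$

We claim that for every rational $c\in[0,1)$ there is such an $F$ with $c(F)=c$ and with every power $F^\ell$ being $c$-robust. We use induction on the denominator of $c$.

For $c=0$, take an edge rooted at one end. Its powers are stars.

For $c>0$, put $m=\lceil 1/c\rceil-1\ge1$ and $c_0=m+1-1/c\in[0,1)$. The denominator of $c_0$ is smaller than that of $c$. If $F$ works for $c_0$, then $F_m$ works for $c$ by Theorem 6. This proves the claim.

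Now take $c=r-1$ and $H=F^\ell$ with $\ell$ large. The upper bound is (1). The lower bound follows from Lemma 3 and $\mathrm{ex}^*(n,H,s)\ge\mathrm{ex}(n,H)$. ∎

## 3. Free random variables

In Sections 3 and 4 we consider a sequence of pairs $(G,\Gamma)$, where each $\Gamma$ is a $K_{s,s}$-free conflict graph for $G$ and $s$ is fixed. Asymptotic notation refers to this sequence. All probability spaces are finite.

Suppose that $U_1,\dots,U_t,V_1,\dots,V_t$ are independent, that the $U_a$ have a common law, and that the $V_b$ have a common law. For any function $\kappa\ge0$, two applications of Jensen's inequality give
$$\mathbb E\prod_{a,b\le t}\kappa(U_a,V_b)\ \ge\ \big(\mathbb E\,\kappa(U_1,V_1)\big)^{t^2}.\tag{2}$$

A random variable $\xi$ is *free over* a random variable $W$ if
$$\max_f\ \mathbb P(\xi=f(W))=o(1),$$
where $f$ ranges over all functions. Equivalently, the largest atom of the conditional law of $\xi$ given $W$ has expectation $o(1)$.

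If $\xi$ is free over $W$, then the following are immediate.

- $\xi$ is free over every function of $W$.
- $\xi$ is free over $(W,W')$ whenever $W'$ and $\xi$ are conditionally independent given $W$.
- If $\xi$ is a function of $(\xi',W)$, then $\xi'$ is free over $W$.
- $\xi$ stays free over $W$ after conditioning on an event of probability $\Omega(1)$.

**Lemma 7.** Let $\xi,\zeta$ be random elements of $G$ that are conditionally independent given $W$, and each free over $W$. Then they clash with probability $o(1)$.

*Proof.* Condition on $W$. Let $\alpha$ be the largest atom of the two conditional laws, and let $\pi$ be the conditional probability that $\xi\zeta\in E(\Gamma)$. The conditional probability that $\xi=\zeta$ is at most $\alpha$.

Take $s$ independent copies of each variable. By (2), all $s^2$ cross pairs are edges of $\Gamma$ with probability at least $\pi^{s^2}$. Since $\Gamma$ is $K_{s,s}$-free, this event forces two copies of the same variable to coincide. Hence $\pi^{s^2}\le s^2\alpha$. Now average over $W$, using $\mathbb E\alpha=o(1)$. ∎

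Let $(Z,g,w)$ be a random triple in which $gw$ is an edge of $G$. Let $T$ be a fixed tree with at least one edge, properly coloured with a "$g$-colour" and a "$w$-colour".

The *random copy of $T$ generated by $(g,w)$ over $Z$* is the following random homomorphism $\varphi:T\to G$. Given $Z$, sample the image of one edge from the conditional law of $(g,w)$. Then work outwards. Sample each new vertex from the law of $g$ given $(Z,w)$, or of $w$ given $(Z,g)$, according to its colour and the image of its parent.

This is a tree-indexed Markov chain, and its law does not depend on the starting edge. Given $Z$, every edge has the law of $(g,w)$. Given $Z$ and the image of a vertex $\tau$, the branches at $\tau$ are independent.

**Lemma 8.** Suppose that $g$ is free over $(Z,w)$ and that $w$ is free over $(Z,g)$. Then:

1. for every vertex $\tau$ and every element $\alpha\neq\tau$ of $T$, the image $\varphi(\alpha)$ is free over $(Z,\varphi(\tau))$;
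2. $\varphi$ is clean with probability $1-o(1)$.

*Proof.* Root $T$ at $\tau$. Then $\alpha$ is either a vertex $v$ with parent $v^-$, or an edge $v^-v$ of this form. In both cases $\varphi(\alpha)$ is free over $(Z,\varphi(v^-))$. Given this pair, it is independent of $\varphi(\tau)$. This proves part 1.

Any two separated elements of $T$ lie in different branches at some vertex $\tau$ distinct from both. So part 2 follows from part 1 and Lemma 7. ∎

## 4. Proof of Theorem 6

Put $c'=1/(m+1-c)\in(0,1)$, and suppose that $H_m$ is not $c'$-robust. By Lemma 4, for some fixed $s$ there is a sequence of pairs $(G,\Gamma)$ with no clean copy of $H_m$, where $G$ is $d$-regular on $n$ vertices and
$$d^{\,m+1-c}/n\to\infty.\tag{3}$$

In particular $d\to\infty$. Apply Lemma 8 to a uniformly random directed edge, with $Z$ constant. It shows that, for fixed $j$, all but $o(nd^j)$ of the $nd^j$ walks of length $j$ are clean paths.

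We regard paths as directed. The *multiplicity* of a path is the number of paths in $G$ with the same length and the same ordered pair of ends.

Call a length $j$ *light* if for every $\varepsilon>0$ there is a constant $M$ such that, eventually in the sequence, at most $\varepsilon nd^j$ paths of length $j$ have multiplicity greater than $M$. The length $1$ is light.

### 4.1. The light case: all lengths $j\le m$ are light

For a suitable constant $M$, at least $nd^{m+2}/2$ paths of length $m+2$ are clean and have the property that every subpath of length at most $m$ has multiplicity at most $M$. By (3), some pair $(x,y)$ is joined by $\omega(d^{1+c})$ such paths $xv_1\dots v_{m+1}y$.

Colour $V(G)$ randomly with the colours $1,\dots,m+1$, and keep the paths in which each $v_i$ has colour $i$. Some colouring keeps a constant proportion of them.

For $2\le i\le m$, a given vertex occurs as $v_i$ in at most $M^2$ of the paths, because both subpaths that it cuts off have length at most $m$. A given pair occurs as $(v_1,v_{m+1})$ in at most $M$ of them. So we can greedily keep $\omega(d^{1+c})$ paths whose sets $\{v_2,\dots,v_m\}$ are pairwise disjoint and whose pairs $(v_1,v_{m+1})$ are distinct.

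These pairs are the edges of a bipartite graph $G'$ with disjoint parts $A'\subseteq N(x)$ and $B'\subseteq N(y)$. Label the elements of $G'$ as follows.

- A vertex $a\in A'$ has label $\{a,xa\}$.
- A vertex $b\in B'$ has label $\{b,by\}$.
- An edge has as its label the set of inner elements of its path $v_1\dots v_{m+1}$.

The labels are pairwise disjoint and have bounded size. By Lemma 5 they define a $K_{s',s'}$-free conflict graph $\Gamma'$ for $G'$, with $s'$ constant.

The graph $G'$ has at most $2d$ vertices and $\omega(d^{1+c})$ edges, so it contains a copy of $H$ that is clean for $\Gamma'$. As $H$ is connected, one of its parts lies in $A'$ and the other in $B'$. The corresponding $x$–$y$ paths form a copy of $H_m$ in $G$.

Consider two separated elements of this copy. If they lie on a common selected $x$–$y$ path, they do not clash, because that path is clean. This covers all pairs involving $x$ or $y$. Otherwise they belong to the labels of two separated elements of $H$, and again they do not clash. So the copy of $H_m$ is clean, a contradiction.

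### 4.2. The heavy case: some length $j\le m$ is not light

Take the least such $j$, so that $2\le j\le m$. Let $t=|V(H)|$. Since $m\ge2$, the graph $H_m$ is an induced subgraph of $(K_{t,t})_m$. It therefore suffices to find a clean copy of $(K_{t,t})_m$.

**Step 1: a family of heavy paths.** After passing to a subsequence, there are a constant $\gamma>0$ and numbers $D\to\infty$ such that at least $4\gamma nd^j$ paths of length $j$ have multiplicity at least $D^2$. These paths have at most $nd^j/D^2$ different pairs of ends.

Discard the paths that are not clean, and those with a proper subpath of multiplicity greater than $M$. By the minimality of $j$, a large constant $M$ makes the loss at most $\gamma nd^j$.

Next, repeat the following two deletions for as long as possible.

- Delete all paths with a given pair of ends if fewer than $D$ of them remain.
- Delete all paths with a given second vertex if fewer than $\gamma d^j$ of them remain.

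This loses at most $nd^j/D+\gamma nd^j$ paths. We are left with a family $\mathcal P$ of at least $\gamma nd^j$ clean paths $v_0\dots v_j$ such that:

- **(P1)** every proper subpath of a member has multiplicity at most $M$;
- **(P2)** every pair of ends that occurs belongs to at least $D$ members;
- **(P3)** every vertex $z$ that occurs as $v_1$ does so in $e_z\ge\gamma d^j$ members.

**Step 2: resampling a path.** Choose $P=v_0\dots v_j$ uniformly from $\mathcal P$. Then choose $P'=v'_0\dots v'_j$ uniformly among the members with the same ends. Given the ends, $P$ and $P'$ are independent and identically distributed. Put $z=v_1$. We need three facts.

**(a)** *In a uniformly random member of $\mathcal P$ with prescribed ends, the inner element in any fixed position has all atoms $O(1/D)$.* By (P1), at most $M^2$ members with these ends have a given vertex in a given internal position. Every edge of the path contains an internal vertex. Now use (P2). In particular, every inner element of $P'$ is free over $P$.

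**(b)** *$v_0$ is free over $z$.* Its conditional atoms are at most $d^{j-1}/e_z\le1/(\gamma d)$.

**(c)** *$v_j$ is free over $(z,v'_{j-1})$.* Fix a function $f$, and count the outcomes $(P,P')$ with $v_j=f(v_1,v'_{j-1})$. There are at most $nd^j$ choices for the walk $v_1v_0v'_1\dots v'_{j-1}$. This walk determines $v_j$, and then (P1) leaves at most $M$ choices for $P$. Each outcome has probability at most $1/(|\mathcal P|D)$. The total probability is therefore at most $M/(\gamma D)=o(1)$.

When $j=2$, the proof of (c) with the two ends exchanged shows that $v_0$ is free over $(z,v'_1)$.

**Step 3: the random embedding.** Define a tree $R$ as follows. It has a vertex $y$ with neighbours $y_1,\dots,y_t$. From each $y_b$ there are $t$ further paths of length $m-j$, ending at vertices $w_{1b},\dots,w_{tb}$. If $m=j$, this means that $w_{ab}=y_b$.

Let $L$ be a star with centre $x$ and leaves $u_1,\dots,u_t$. Joining each $u_a$ to each $w_{ab}$ by a new path of length $j$ turns $L\cup R$ into $(K_{t,t})_m$.

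Sample $z$. Given $z$, map $R$ and $L$ into $G$ independently, as follows. We use the same names for elements and their images.

- $R$ is the random copy generated by $(v'_{j-1},v_j)$ over $z$, with the $w_{ab}$ having the colour of $v_j$. By (a) and (c), Lemma 8 applies to it.
- If $j\ge3$, put $x=z$. Sample the $u_a$ independently from the law of $v_0$ given $z$.
- If $j=2$, let $L$ be the random copy generated by $(v'_1,v_0)$ over $z$, with the $u_a$ having the colour of $v_0$. Lemma 8 applies to it as well.

(For $j=2$ we cannot take $x=z$, because $z$ is adjacent to every $w_{ab}$.)

Let $E_{ab}$ be the event that $(u_a,z,w_{ab})$ equals $(v_0,v_1,v_j)$ for some member of $\mathcal P$. When it holds, choose $Q_{ab}$ uniformly among *all* members of $\mathcal P$ with ends $(u_a,w_{ab})$. Make these choices independently. On the event $E=\bigcap_{a,b}E_{ab}$ we obtain a homomorphism $(K_{t,t})_m\to G$.

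**Step 4: $\mathbb P(E)=\Omega(1)$.** Fix $z$. View the $e_z$ members with $v_1=z$ as the edges of a bipartite graph. One side consists of the at most $d$ *heads* $v_0$, and the other of the at most $d^{j-1}$ *tails* $v_1\dots v_j$.

At least half of the edges have a head of degree at least $e_z/(4d)$ and a tail of degree at least $e_z/(4d^{j-1})$. Take the head of one uniformly random edge and the tail of an independent one. They form an edge with probability at least
$$\frac{e_z}{2}\cdot\frac1{4d}\cdot\frac1{4d^{j-1}}\ge\frac\gamma{32}.$$
Given $z$, the vertices $u_a$ and $w_{ab}$ are independent and have the laws of $v_0$ and $v_j$. Hence $\mathbb P(E_{ab})\ge\gamma/32$.

Given $(z,x,y)$, the $u_a$ and the $y_b$ form two independent i.i.d. families. Given these vertices too, the events $E_{ab}$ are independent, with probabilities of the form $\kappa_z(u_a,y_b)$. By (2) and Jensen's inequality,
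$$\mathbb P(E)\ge(\gamma/32)^{t^2}.$$

**Step 5: there are no clashes.** Fix two separated elements of $(K_{t,t})_m$. We show that the probability that $E$ holds and their images clash is $o(1)$. There are five cases.

*Case 1: both lie in $R$, or both lie in $L$.* Lemma 8 covers this, except for $L$ when $j\ge3$. In that situation neither element is $x$, and they belong to different edges of the star. They are independent given $z$ and free over $z$ by (b), so Lemma 7 applies.

*Case 2: one lies in $L$ and the other in $R$.* They are independent given $z$. Both are free over $z$, so that Lemma 7 applies, unless $j\ge3$ and the first is $x=z$.

In that situation the pair has the law of $(v_1,\xi)$, where $\xi$ is $v_j$, or $v'_{j-1}$, or the edge $v'_{j-1}v_j$. The vertices $v_1$ and $v_j$ do not clash, since $P$ is clean and $j\ge3$. For the other two choices of $\xi$, use (a) and Lemma 7 with $W=(v_0,v_j)$.

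*Case 3: both lie on one path $Q_{ab}$.* This path is clean.

*Case 4: they are inner elements of two different paths $Q_{ab}$.* Condition on $E$. Then use (a) and Lemma 7 with $W=(z,L,R)$.

*Case 5: one is an inner element $\xi$ of $Q_{ab}$, and the other is an element $\zeta$ of $L\cup R$ other than $u_a$ and $w_{ab}$.* Put $W=(u_a,w_{ab})$. After conditioning on $E_{ab}$, the elements $\xi$ and $\zeta$ are independent given $W$, and $\xi$ is free over $W$ by (a). By Lemma 7, it remains to show that $\zeta$ is free over $W$ under this conditioning. Since $\mathbb P(E_{ab})=\Omega(1)$, freeness before conditioning is enough.

If $\zeta\in R$, then $\zeta$ is free over $(z,w_{ab})$ by Lemma 8. Since $u_a$ is independent of $R$ given $z$, it follows that $\zeta$ is free over $(z,W)$. The same argument works for $\zeta\in L$ when $j=2$.

If $j\ge3$ and $\zeta$ is $u_{a'}$ or $xu_{a'}$ with $a'\ne a$, then $\zeta$ is free over $z$ and independent of $W$ given $z$. So it is free over $W$.

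Finally, suppose that $j\ge3$ and $\zeta$ is $x=z$ or the edge $zu_a$. It suffices to show that $z$ is free over $W$ after conditioning on $E_{ab}$. By (P1) and (P3), each value of $(z,u_a,w_{ab})$ has probability at most
$$\frac{e_z}{|\mathcal P|}\cdot\frac{d^{j-1}}{e_z}\cdot\frac{Md}{e_z}\le\frac{M}{\gamma|\mathcal P|}.$$
On $E_{ab}$, the pair $W$ takes at most $|\mathcal P|/D$ values, by (P2). So for every function $f$,
$$\mathbb P\big(E_{ab}\text{ and }z=f(W)\big)\le \frac M{\gamma D}=o(1).$$
This completes Case 5.

There are boundedly many pairs of elements, and $\mathbb P(E)=\Omega(1)$. So some outcome is a clean copy of $(K_{t,t})_m$. This contradiction proves Theorem 6, and with it Theorem 1. ∎

## 5. Proof of Theorem 2

Fix $k=2000$. Let $J$ be the graph with vertices $h_i$ and $v_{i,a}$, for $i\in\mathbb Z_{2k}$ and $a\in\{1,2,3,4\}$, and with edges
$$h_iv_{i,a}\qquad\text{and}\qquad v_{i,a}v_{i+1,a}.$$
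Let $H$ be $J$ with the edge $v_{2k-1,4}v_{0,4}$ deleted. Then $H$ is connected and bipartite, and has maximum degree $4$.

### 5.1. The lower bound

Let $G$ be the point–line incidence graph of the projective plane over a finite field. It is $K_{2,2}$-free and has $\Theta(|V(G)|^{3/2})$ edges.

We use two classical facts.

- If a point is not on a line, then incidence is a bijection between the lines through the point and the points on the line. This bijection preserves cross-ratios.
- Given three distinct collinear points, or three distinct concurrent lines, a fourth is determined by the cross-ratio.

Suppose that $G$ contains an induced copy of $H$. For every $i$, the vertices $h_i$ and $h_{i+1}$ are non-adjacent and are joined by a path of length three. So they are a point and a line that are not incident. Let $\pi_i:N_G(h_i)\to N_G(h_{i+1})$ be the incidence bijection, and let $\lambda_i$ be the cross-ratio of $(v_{i,1},v_{i,2},v_{i,3},v_{i,4})$.

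For $0\le i\le 2k-2$, we have $\pi_i(v_{i,a})=v_{i+1,a}$ for all four values of $a$. Hence $\lambda_0=\lambda_{2k-1}$.

The map $\pi_{2k-1}$ sends $v_{2k-1,a}$ to $v_{0,a}$ for $a=1,2,3$. As the cross-ratios agree, it also sends $v_{2k-1,4}$ to $v_{0,4}$. So these two vertices are adjacent in $G$, and the copy is not induced.

Thus $G$ has no induced $H$. Using Bertrand's postulate and adding isolated vertices, we get $\mathrm{ex}^*(n,H,s)=\Omega(n^{3/2})$ for all $s\ge2$.

Since $H\subseteq J$, it remains to prove that $\mathrm{ex}(n,J)=O(n^{1.48})$.

### 5.2. Conflict-free closed walks

The next lemma is a weighted form of a lemma of Janzer [8, 9]. The normalisation by degrees follows Kim, Lee, Liu and Tran [12].

**Lemma 9.** Consider a graph on $N$ vertices with positive edge weights and no isolated vertices. Let $P$ be the transition matrix of its random walk. Let $\sim$ be a symmetric relation on the vertices such that
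$$\sum_{v':\,v'\sim u}P(v,v')\le\beta\quad\text{for all }u,v .$$
If $4k^3\beta N^{1/k}<1$, then there is a closed walk $u_0u_1\dots u_{2k-1}u_0$ with $u_i\not\sim u_{i'}$ for all $i\ne i'$.

*Proof.* The matrix $S(u,v)=\sqrt{P(u,v)P(v,u)}$ is symmetric and similar to $P$. Give a walk $\omega$ the weight $S(\omega)$, the product of $S$ over its steps. The closed walks of length $\ell$ have total weight $T_\ell=\operatorname{tr}S^\ell$.

Since $1$ is an eigenvalue, $T_{2k}\ge1$. Hölder's inequality gives
$$T_{2k-2}\le N^{1/k}T_{2k}^{1-1/k}\le N^{1/k}T_{2k}.$$

Let $Z$ be the total weight of the closed $2k$-walks with $u_0\sim u_i$ for some $1\le i\le k$. Then
$$Z=\sum S(\omega)\,S(u_0,u_1)\,S^k(u_k,u_0),$$
where the sum is over walks $\omega=u_1\dots u_k$ and vertices $u_0$ related to some vertex of $\omega$. By Cauchy–Schwarz, $Z^2\le Z_1Z_2$, where, summing over the same range,
$$Z_1=\sum S(\omega)\,P(u_1,u_0)\,S^{k-1}(u_1,u_k),\qquad Z_2=\sum \frac{S(\omega)}{S^{k-1}(u_1,u_k)}\,P(u_0,u_1)\,S^k(u_k,u_0)^2 .$$

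In $Z_1$, summing over $u_0$ first gives $Z_1\le k\beta T_{2k-2}$. In $Z_2$, drop the condition on $u_0$, sum over the walks $\omega$ with given ends, and then sum over $u_1$. This gives $Z_2\le T_{2k}$.

Every closed $2k$-walk containing a related pair has a rotation counted by $Z$. So these walks have total weight at most
$$2kZ\le(4k^3\beta N^{1/k})^{1/2}\,T_{2k}<T_{2k}.\qquad∎$$

### 5.3. A density increment

Suppose that $\mathrm{ex}(n,J)\ne O(n^{1.48})$. By Lemma 4 there is a sequence of $J$-free $d$-regular graphs $G$ on $n\to\infty$ vertices with $d\ge n^{0.48}$. Write $f\lesssim g$ for $f\le n^{o(1)}g$.

Call a triple $(p,q,r)$ of non-negative reals a *shape* if, along some subsequence, $G$ has a bipartite subgraph $B$ with parts $X,Y$ such that:

- the degrees in $X$ are $\lesssim n^p$, and the degrees in $Y$ are $\lesssim n^q$;
- $|X|\lesssim n^{q+r}$ and $|Y|\lesssim n^{p+r}$;
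- $e(B)\gtrsim n^{p+q+r}$.

Thus $B$ has density about $n^{-r}$. If $(p,q,r)$ is a shape, then so is $(q,p,r)$.

Keep each edge of $G$ with probability $n^{0.48}/d$, and take a maximum cut. By Chernoff's bound, this shows that $(0.48,0.48,0.52)$ is a shape.

**Lemma 10.** Let $\delta=0.004$, and let $(p,q,r)$ be a shape with $3r+4\delta\le4\min(p,q)$. Then for some $r'\ge0$ one of the following holds:

- **(i)** $(p-r',q,r')$ is a shape and $4r'\le3r-q+\delta$;
- **(ii)** $(p,q-r',r')$ is a shape and $4r'\le3r-p+\delta$.

*Proof.* **Step 1: two new shapes.** Repeatedly delete vertices whose degree is less than a quarter of the original average degree on their side. At least half of the edges survive. So we may assume that all degrees are $n^{p+o(1)}$ in $X$ and $n^{q+o(1)}$ in $Y$.

Since $p,q>0$, there are $n^{2p+2q+r+o(1)}$ paths $xaby$ with $x,b\in X$ and $a,y\in Y$. The same estimate holds for walks of this form.

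By dyadic pigeonholing, there is a family $\mathcal P$ of $n^{2p+2q+r+o(1)}$ such paths whose codegrees in $B$ satisfy
$$D_1\le\operatorname{codeg}(x,b)<2D_1,\qquad D_2\le\operatorname{codeg}(a,y)<2D_2 .$$
Passing to a subsequence, write $D_1=n^{p-r_1+o(1)}$ and $D_2=n^{q-r_2+o(1)}$, with $0\le r_1\le p$ and $0\le r_2\le q$.

Some vertex $x$ starts $\gtrsim n^{2p+q}$ members of $\mathcal P$. These members use $\gtrsim n^{p+q}$ different edges $ab$. Let $X'$ be the set of vertices $b$ that they use, and let $Y'=N_B(x)$.

The graph $B[X',Y']$ has $n^{p+q+o(1)}$ edges, and its degrees in $X'$ lie in $[D_1,2D_1)$. Hence $|X'|\lesssim n^{q+r_1}$. Also $|Y'|\lesssim n^p$. So $(p-r_1,q,r_1)$ is a shape. By symmetry, so is $(p,q-r_2,r_2)$.

We are therefore done unless
$$4r_1>3r-q+\delta\quad\text{and}\quad4r_2>3r-p+\delta.\tag{4}$$
We show that (4) gives a copy of $J$, which is a contradiction.

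**Step 2: a random pair of stars.** Put $\mu=|\mathcal P|/(2|X||Y|)\gtrsim n^{p+q-r}$. Discard the members whose pair of ends belongs to fewer than $\mu$ members. At least half remain, and we still call the family $\mathcal P$.

Let $(x,y)$ be the ends of a uniformly random member. Choose four members $xa_ib_iy$ with these ends, independently and uniformly. Put
$$\sigma=(x,a_1,a_2,a_3,a_4),\qquad\tau=(y,b_1,b_2,b_3,b_4).$$
Each outcome has probability at most $1/(|\mathcal P|\mu^3)\lesssim n^{-5p-5q+2r}$. The tuple $\sigma$ takes $\lesssim n^{4p+q+r}$ values.

We claim that, uniformly over functions $f$, every coordinate $\xi$ of $\tau$ satisfies
$$\mathbb P(\xi=f(\sigma))\lesssim n^{-\delta}.\tag{5}$$

First let $\xi=y$. Given $\sigma$ and $y$, there are at most $(2D_2)^4$ choices for the $b_i$. So the probability is
$$\lesssim n^{(4p+q+r)+4(q-r_2)-5p-5q+2r}=n^{3r-p-4r_2}\le n^{-\delta},$$
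by (4).

Next let $\xi=b_i$, and suppose that $q-r_2<\delta$. Given $\sigma$ and $b_i$, there are $\lesssim n^p$ choices for $y$. There are then $\lesssim n^{3\delta}$ choices for the other three coordinates. So the probability is
$$\lesssim n^{(4p+q+r)+p+3\delta-5p-5q+2r}=n^{3r-4q+3\delta}\le n^{-\delta},$$
by the hypothesis of the lemma.

Finally let $\xi=b_i$, and suppose that $q-r_2\ge\delta$. Given $(x,a_i,y)$, the vertex $b_i$ is independent of $\sigma$. So it suffices to bound $\mathbb P(b_i=f'(x,a_i,y))$ for an arbitrary function $f'$. The path $xa_ib_iy$ is uniform in $\mathcal P$. Each triple $(x,a,y)$ that occurs extends to at least $D_2$ walks $xaby$ in $B$, so there are $\lesssim|\mathcal P|/D_2$ such triples. The probability is therefore $\lesssim1/D_2\lesssim n^{-\delta}$.

This proves (5). By symmetry, (5) also holds with $\sigma$ and $\tau$ exchanged.

For $i\neq i'$ we also have
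$$\mathbb P(b_i=b_{i'})\le 2D_1/\mu\lesssim n^{r-r_1-q}.$$
By (4) and $3r\le4q$, the exponent is less than $(r-3q)/4<0$. The symmetric bound holds for the $a_i$. So with probability $1-o(1)$, neither $\sigma$ nor $\tau$ has a repeated entry.

**Step 3: a cycle of stars.** Form a bipartite graph on the values of $\sigma$ and the values of $\tau$, weighting each pair by its probability. The total edge weight is $1$. The weight of a vertex is the total weight of its edges.

Put $\theta=n^{-0.003}$. Delete an edge if either tuple has a repeated entry. Also delete it if some coordinate of one tuple takes a value whose conditional probability, given the other tuple, exceeds $\theta$.

For each conditioning tuple and each coordinate, there are at most $1/\theta$ such values. By (5), the second rule therefore removes weight $\lesssim n^{-\delta}/\theta=n^{-0.001}$. So the total deleted weight is $o(1)$.

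Now repeatedly delete any vertex whose weight has fallen below a quarter of its original weight. The original vertex weights sum to $2$, so this removes edge weight at most $1/2$. A non-empty weighted graph on $N\le n^5$ vertices remains.

From any tuple in this graph, one step of the random walk reaches a tuple containing a prescribed vertex of $G$ with probability at most $5\cdot4\theta$. Let $\sim$ mean that two tuples share a vertex of $G$. Then we may take $\beta=100\theta$ in Lemma 9, and
$$4k^3\beta N^{1/k}=O(n^{-0.003+0.0025})=o(1).$$

We obtain a closed walk of $2k$ pairwise disjoint tuples. Each tuple is a star with four leaves, and corresponding leaves of consecutive stars are adjacent in $G$. This is a copy of $J$. ∎

### 5.4. The iteration

Write $[P,Q,R]$ for the statement that there is a shape with $1000p\ge P$, $1000q\ge Q$ and $1000r\le R$. Lemma 10 applies whenever $3R+16\le4\min(P,Q)$. This holds for every triple in the following table.

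| Given | Outcome (i) | Outcome (ii) |
|---|---|---|
| $[480,480,520]$ | $[209,480,271]$ | the same, by symmetry |
| $[209,480,271]$ | $[124,480,85]$ | $[209,328,152]$ |
| $[124,480,85]$ | impossible, as $r'<0$ | $[124,446,34]$ |
| $[209,328,152]$ | $[176,328,33]$ | $[209,265,63]$ |

We know that $[480,480,520]$ holds. Hence so does one of
$$[124,446,34],\qquad[176,328,33],\qquad[209,265,63].$$
Each of these satisfies $3R+4<\min(P,Q)$. One more application of Lemma 10 gives $r'<0$ in both outcomes, a contradiction.

Therefore $\mathrm{ex}(n,H)\le\mathrm{ex}(n,J)=O(n^{1.48})$, and Theorem 2 is proved. ∎

**Remark.** The constants $1.48$ and $2000$ are not optimised. The proof of Theorem 1 gives no explicit dependence on $s$.
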